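\documentclass[aps,pra,10pt,onecolumn]{revtex4-1}
\usepackage{amsmath}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathrm{f.p.}\!}

\begin{document}
\title{Lee-Huang-Yang corrections to the energy and the effective mass of solitons in hard-sphere Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the leading beyond-mean-field correction, of relative order $\sqrt{na^3}$, to the excitation energy $\Delta E$, the effective mass $m^\ast$ and the number $\Delta N$ of missing particles of planar solitons in a three-dimensional Bose gas at zero temperature. Neither a trial many-body wave function nor the local density approximation is used. At any velocity, the zero-point energy of all Bogoliubov modes is reduced to the solution of a single real equation. For fast solitons we obtain the closed form $\Delta E=\frac43\hbar nc\,(1-v^2/c^2)^{3/2}[1-\frac{332}{45}\sqrt{na^3/\pi}\,]$, with $c$ the true speed of sound, together with its first logarithmic correction and its imaginary part. For dark solitons a stationary approximation gives the relative corrections $3.49(3)\sqrt{na^3}$, $-2.80(6)\sqrt{na^3}$ and $-4.38(4)\sqrt{na^3}$ to $\Delta E$, $m^\ast$ and $\Delta N$, with estimated errors. The ratio $m^\ast/(m\Delta N)$ departs from its mean-field value already at this order: it equals $2[1+1.6(1)\sqrt{na^3}\,]$ for dark solitons and falls below 2 for fast ones.
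\end{abstract}

\maketitle

\section{Introduction}

A soliton in a repulsive Bose-Einstein condensate is a notch in the density, accompanied by a jump of the phase, which moves without changing its shape. Such defects have been created and followed in time in trapped atomic gases~\cite{Burger,Weller}. In a shallow trap a soliton behaves as a particle of effective mass $m^\ast$ on which the external force acts through the number $\Delta N$ of missing atoms. Its period of oscillation is $\sqrt{m^\ast/(m\Delta N)}$ times that of the trap~\cite{Konotop,Scott,Pitaevskii}, and is therefore a direct probe of the interactions in the core.

At the mean-field level the problem is described by the Gross-Pitaevskii (GP) equation, whose soliton solution~\cite{Tsuzuki} gives $m^\ast/(m\Delta N)=2$ at all velocities. In three dimensions (3D) the soliton plane is subject to the snake instability~\cite{KT}. The Bogoliubov modes around it are known exactly at zero transverse momentum~\cite{Walczak}, while at finite transverse momentum only limiting cases and expansions are available~\cite{KT,Gaidoukov}.

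Less is known beyond mean field. In one dimension one can rely on the Bethe ansatz~\cite{Shamailov}. In 3D, Rota and Giorgini~\cite{RG} studied hard spheres by Variational Monte Carlo (VMC). They found that correlations raise the soliton energy and reduce both $|m^\ast|$ and $|\Delta N|$, leaving their ratio close to 2. Other authors have modified the nonlinear term of the GP equation~\cite{Kamchatnov,Edmonds,Koutsokostas}, in particular by adding the Lee-Huang-Yang (LHY) energy~\cite{LHY} in the local density approximation (LDA). Neither approach determines the first correction in the gas parameter $na^3$. The VMC wave function has a prescribed form, and since the soliton is a saddle point it does not provide a bound. The LDA requires the density to vary slowly over a healing length, which is just the width of a dark soliton. The analogous correction is known for relativistic domain walls~\cite{Evslin}, where the transverse momentum merely shifts the squared frequencies. In a Bose gas it also changes the mode functions, and we are not aware of a previous calculation.

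Here we derive this correction for solitons of any velocity. We evaluate it in closed form for fast solitons. For dark solitons we evaluate it with an estimated error of 1--2\% on the separate coefficients, which is enough to show that the corrections to $m^\ast$ and $\Delta N$ do not cancel in the ratio, and that the LDA misses about half of the effect.

Section~\ref{sec:method} reduces the zero-point energy to a one-dimensional problem and constructs its solution. Section~\ref{sec:results} contains the results for fast and for dark solitons, and Sec.~\ref{sec:conclusions} summarizes them. The algebra is collected in two appendices.

\section{Analytical Method}\label{sec:method}

We consider bosons of mass $m$ and hard-sphere diameter $a$ at background density $n$, and we set $\eta=\sqrt{na^3/\pi}$. To first order in $\eta$ the potential enters only through $g=4\pi\hbar^2a/m$, and the correction is given by the one-loop term of the standard loop expansion~\cite{Andersen}. We work at this level throughout, taking $\eta\to0$ at fixed velocity. In units $\hbar=m=\mu=1$ the uniform gas has~\cite{LHY,Beliaev}
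\begin{equation}
g=8\pi^2\eta,\qquad n=\frac1g-\frac{4}{3\pi^2},\qquad \frac{\mu}{gn}=1+\frac{32}{3}\eta,\qquad c=1+\frac83\eta .
\label{uniform}
\end{equation}

As in Ref.~\cite{RG}, a soliton of velocity $v$ is a stationary point of the grand-canonical energy minus $v$ times the canonical momentum. Let $\Omega(\mu,v)$ be the stationary value per unit area, measured from the uniform gas. Then~\cite{Scott,Pitaevskii}
\begin{equation}
\Delta E=\Omega-v\,\partial_v\Omega,\qquad m^\ast=\frac1v\,\partial_v\Delta E,\qquad \Delta N=-\partial_\mu\Delta E .
\label{defs}
\end{equation}
This $\Delta N$ is the number that enters the equation of motion. At $v=0$ it equals the integrated density deficit.

The GP solution is $\beta\chi/\sqrt g$, where
\begin{equation}
\chi=T+iu,\quad T=\tanh x,\quad S=1-T^2,\quad x=\beta z,\quad \beta=\sqrt{1-v^2},\quad u=v/\beta .
\end{equation}
Since $\Omega$ is stationary, its first correction is the zero-point energy of the fluctuations around this solution. On a long ring the phase jump $2\arccos v$ is compensated by a uniform counterflow. By Galilean invariance the latter contributes $-nv(2\arccos v-\pi)$ to $\Omega$, with $n$ the total density. Hence
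\begin{equation}
\Omega=\frac1g\Big(\frac43\beta^3+2v^2\beta\Big)+2nv\arcsin v+\frac{F(v)}{8\pi^2},\qquad
\frac{F}{8\pi^2}=\frac12\int\frac{d^2k\,d\lambda}{(2\pi)^3}\,\ln D .
\label{Omega}
\end{equation}
Here $D$ is the determinant of the Bogoliubov operator at transverse wave vector $k$ and frequency $i\lambda$, divided by that of the uniform gas. The snake modes make $F$ complex. The quantity $-2\,{\rm Im}\,\Omega$ is their total growth rate per unit area, and ${\rm Re}\,\Omega$ refers to the state in which they are localized at the saddle~\cite{Weinberg}. Real parts are understood unless stated otherwise.

With $K=k/\beta$, $L=2\lambda/\beta^2$ and $\partial=d/dx$, the Bogoliubov equations are
\begin{equation}
(\partial-iu)^2U=(h-iL)U+2\chi^2V,\qquad (\partial+iu)^2V=(h+iL)V+2\chi^{\ast2}U,
\label{BdG}
\end{equation}
where $h=K^2+2+u^2-4S$. By the Gel'fand-Yaglom formula~\cite{GY}, the determinant on a ring is proportional to $\det(1-\text{monodromy})$. On a long ring this reduces to the product of the two growing multipliers. That product is the growth factor of the minor $W=[U,V]$, where $[A,B]=A_1B_2-A_2B_1$ is formed with the two solutions that decay at $+\infty$.

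We follow the compound-matrix method~\cite{Allen} to get a closed equation for $W$. Put $\dot U=(\partial-iu)U$ and $\dot V=(\partial+iu)V$, and define $M=[\dot U,\dot V]$, $\zeta=[U,\dot U]$, $\bar\zeta=[\dot V,V]$ and $\gamma=[\dot U,V]-[U,\dot V]$. Equations (\ref{BdG}) give
\begin{gather}
W''=2M+2hW,\qquad M'=hW'+iL\gamma-2\chi^2\bar\zeta-2\chi^{\ast2}\zeta,\nonumber\\
\gamma'=-2iLW,\qquad(\partial-2iu)\zeta=2\chi^2W,\qquad(\partial+2iu)\bar\zeta=2\chi^{\ast2}W .
\label{minors}
\end{gather}
Eliminating the other minors leaves the real equation
\begin{equation}
\cL W\equiv W'''-4hW'-2h'W+16\,{\rm Re}\big[\chi^{\ast2}(\partial-2iu)^{-1}\chi^2W\big]-4L^2\partial^{-1}W=0,
\label{master}
\end{equation}
in which the inverse operators are integrals from $+\infty$.

Far from the soliton $\cL e^{qx}=\ell(q)e^{qx}$, with $\ell(q)=q\,[(q^2-4)^2/(q^2+4u^2)-4K^2-4L^2/q^2]$. The dominant root $\sigma\ge2$ of $\ell$ is a convenient integration variable. All $K$ and $L$ are covered once by
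\begin{equation}
K^2=Q^2\tau,\quad L=\sigma Qw,\quad Q=\frac{\sigma^2-4}{2y},\quad y=\sqrt{\sigma^2+4u^2},\quad t=w^2,\quad\tau=1-t,
\end{equation}
with $|w|\le1$. One finds $\ell'(\sigma)=8\cN$ and $dK^2dL=2Q\cN\,d\sigma\,dw$, where $\cN=\sigma Q\,\partial_\sigma Q+Q^2t$. Write $W=e^{-\sigma x}\varphi$ and $\varphi^\pm=\varphi(\pm\infty)$. We arrive at
\begin{equation}
F(v)=\beta^4\;\fp\int_2^\infty d\sigma\int_0^1dw\;Q\,\cN\,\ln D,\qquad D=\varphi^-/\varphi^+ .
\label{exact}
\end{equation}
Equations (\ref{Omega}), (\ref{master}) and (\ref{exact}) are exact to first order in $\eta$ for every $|v|<1$.

The symbol f.p.\ denotes Hadamard's finite part, and it implements the renormalization. The reflection $x\to-x$ sends $\sigma$ to $-\sigma$ and $D$ to $1/D$, so the large-$\sigma$ series of $\ln D$ is odd and that of the integrand is even. The only divergences are then cubic and linear in the cutoff. They are the scale-free terms removed by normal ordering and by the renormalization of $g$. Changing to another homogeneous cutoff on $(K^2,L)$ produces only odd powers, and hence no finite term. As a check, the uniform gas has $\ln\det=\sigma$ per unit length at $v=0$, for which the same integral is
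\begin{equation}
\fp\int_2^\infty\frac{(\sigma^2-4)^2(\sigma^2+2)}{6\sigma^2}\,d\sigma=\frac{64}{15}.
\end{equation}
This is the LHY energy density $8/(15\pi^2)$.

To solve Eq.~(\ref{master}) we use the fact that, at fixed $\sigma$, it depends on $t$ only through the term $4Q^2t\,\cM$, with $\cM=\partial-\sigma^2\partial^{-1}$. The functions $W_{a,b}=e^{-\sigma x}\varphi_{a,b}$, with
\begin{equation}
\varphi_a=\sigma(\sigma^2+4+4\sigma T)-8S(\sigma+T),\qquad \varphi_b=\sigma y^2+8S(\sigma+T),
\end{equation}
satisfy (Appendix~\ref{app:A})
\begin{equation}
\cL W_a=-4K^2\cM W_a,\qquad \cL W_b=4Q^2t\,\cM W_b-4B\cM W_a,\qquad B=\tfrac34\sigma^2-Q^2 .
\label{identities}
\end{equation}
The combination $W_0=BW_a-K^2W_b$ therefore obeys
\begin{equation}
\cL W_0=-4Q^4t\tau\,\cM W_b,\qquad \varphi_0^\pm=\sigma(\sigma\pm2)^2B_\pm,\qquad B_\pm=B-\tfrac14\tau(\sigma\mp2)^2 .
\label{residual}
\end{equation}
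It is an exact solution for $K=0$ and for $L=0$. It also becomes exact for $u\to\infty$ at fixed $\sigma$, where $Q^4/\cN\to0$. Its zero $B_-=0$ reproduces the known long-wavelength growth rate $\lambda=\beta k/\sqrt3$ and the threshold of the snake instability~\cite{KT}.

The residual is included by a stationary principle of the Kohn type~\cite{Kohn}. In the product $\langle W_1|W_2\rangle=\int W_1(-x)W_2(x)\,dx$ the operator $\cL$ is symmetric up to a boundary term:
\begin{equation}
\langle W_1|\cL W_2\rangle-\langle W_2|\cL W_1\rangle=8\cN(\varphi_1^-\varphi_2^+-\varphi_1^+\varphi_2^-).
\end{equation}
Taking for $W_1$ the exact solution $W$ with $\varphi^+=1$, we get $D=\varphi_0^-/\varphi_0^++\langle W|\cL W_0\rangle/(8\cN\varphi_0^+)$. Replacing $W$ by $W_0/\varphi_0^+$ makes an error quadratic in the residual. With the matrix elements of Appendix~\ref{app:A},
\begin{equation}
\ln D=2\ln\frac{\sigma-2}{\sigma+2}+\ln\frac{B_-}{B_+}
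-\frac{32\,Q^2t\tau\,[(\sigma^2-1)B-K^2\vartheta]}{3\sigma y^2\cN B_+B_-}+R,
\label{lnD}
\end{equation}
where
\begin{equation}
\vartheta=1-\tfrac14\sigma^2+\tfrac38\sigma^3\Theta,\qquad \Theta=\tfrac12\sigma^2\psi'(\sigma/2)-\sigma-1,
\end{equation}
and $\psi'$ is the trigamma function. The remainder $R$ vanishes like $t^2\tau^2$ at the two ends of the $w$ interval. It decays as $\sigma^{-5}$, with a coefficient that we calculate in Eq.~(\ref{R}). Integrals over $w$ go around the zero of $B_-$, so that their real parts are principal values.

\section{Results}\label{sec:results}

We begin with fast solitons, $\beta\ll1$, for which the expansion of Eq.~(\ref{exact}) can be carried out exactly. The calculation in Appendix~\ref{app:B}, which includes the contribution of $R$, gives
\begin{equation}
F=-\frac{64}{3}\beta+\frac{32}{3}\beta^3-\frac{1328}{675}\beta^5+\frac{16}{35}\beta^7\Big(\ln\beta-\frac{i\pi}{4}\Big)+\dots,
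\label{Fseries}
\end{equation}
where the first omitted term is a real multiple of $\beta^7$. Restoring $\mu$, Eqs.~(\ref{defs}) and (\ref{Omega}) become
\begin{equation}
\Delta E=\frac{4}{3g}(\mu-v^2)^{3/2}+\frac{\mu^2\cE(v/\sqrt\mu)}{8\pi^2},\qquad
\frac{m^\ast}{m\Delta N}=2-\frac\eta\beta\Big(2\cE-\frac\beta2\,\partial_\beta\cE\Big),
\label{general}
\end{equation}
with $\cE=F-v\,\partial_vF+64v^2/(3\beta)$. These relations hold at all velocities. From Eq.~(\ref{Fseries}),
\begin{equation}
\cE=\frac{32}{3}\beta-\frac{4208}{135}\beta^3+\frac{16}{5}\beta^5\ln\beta+O(\beta^5).
\label{Eseries}
\end{equation}

Two checks are available. First, the soliton branch must end at the true speed of sound. The term $\frac{32}{3}\beta$ shifts its end point to $v=1+\frac83\eta$, which is Beliaev's value in Eq.~(\ref{uniform}). Second, a shallow soliton is a packet of phonons with total momentum $\frac43n\beta^3$ and momentum-weighted average $\langle k_z^4\rangle=\frac{16}{7}\beta^4$. The Beliaev damping $3k_z^5/(640\pi n)$ of these phonons~\cite{Beliaev} adds up to $\beta^7/(70\pi)$, which equals $-{\rm Im}\,F/(8\pi^2)$.

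In terms of $b=\sqrt{1-v^2/c^2}$, with the true $n$ and $c$, Eqs.~(\ref{general}) and (\ref{Eseries}) read
\begin{align}
\Delta E&=\frac43\hbar nc\,b^3\Big\{1+\eta\Big[-\frac{332}{45}+\frac{12}{5}b^2\ln b+O(b^2)\Big]\Big\},\label{fastE}\\
\frac{m^\ast}{m\Delta N}&=2\Big\{1+\eta\Big[-8+\frac{1052}{135}b^2+O(b^4\ln b)\Big]\Big\}.\label{fastratio}
\end{align}
The effective mass is $m^\ast=-(4\hbar nb/c)(1-\frac{332}{45}\eta)$ to leading order in $b$. The term $-8\eta$ is fixed by the equation of state alone and is contained in local models~\cite{Kamchatnov}. The other coefficients are not. The LDA corresponds to
\begin{equation}
F_{\rm LDA}=\frac{64}{15}\int dz\,(|\beta\chi|^5-1)=-\frac{64}{3}\beta+\frac{32}{3}\beta^3-\frac{64}{45}\beta^5+\dots
\label{LDA}
\end{equation}
It gives $16/3$ in place of $332/45$ and has no logarithm. It thus fails even for arbitrarily wide solitons, whose shape results from a balance between nonlinearity and dispersion, because it omits the correction to the dispersion.

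We now turn to arbitrary velocity and to the dark soliton. The first term of Eq.~(\ref{lnD}) is integrated by parts, using $\int_0^1Q\cN dw=\partial_\sigma(\sigma Q^3/3)$, and gives $-64\beta/9$. In the next two terms the integral over $w$ is elementary. Denoting by $F_R$ the contribution of $R$, we have
\begin{align}
F&=-\frac{64}{9}\beta+\beta^4\,\fp\int_2^\infty j\,d\sigma+F_R,\label{Fj}\\
j&=-2Q^2\Big(\sigma\,\partial_\sigma Q+\frac Q3\Big)\delta I_0
+Q^3\Big[\frac23-\frac{16(\sigma^2-1)}{3\sigma^2y^2}\Big]\delta I_1+\frac{16\,\vartheta Q^5}{3\sigma^2y^2B}\,\delta I_2 .\label{j}
\end{align}
Here $\delta I_k=I_k(r_-)-I_k(r_+)$, $r_\pm=4B/(\sigma\mp2)^2-1$ and $I_k(r)=\int_0^1t\tau^k\,dw/(t+r)$, that is
\begin{equation}
I_0=1-\sqrt r\,\arctan\frac1{\sqrt r},\qquad I_1=(1+r)I_0-\frac13,\qquad I_2=(1+r)I_1-\frac2{15}.
\end{equation}
For $r<0$ the real part of $I_0$ is $1-\sqrt{|r|}\,{\rm artanh}\sqrt{|r|}$.

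For the dark soliton we need $F(0)$ and $F'(0)$, where the prime now denotes $d/dv^2$. These require $j$ and $j'=\partial j/\partial u^2$ at $u=0$, whose large-$\sigma$ limits are $j\to-\frac23\sigma^2+j_0$, with $j_0=\frac{4\pi}3-\frac89$, and $j'\to4$. The only singular point is the snake threshold $\sigma_c=1+\sqrt5$, where $r_-=0$. Below $\sigma_c$ we use the three-point Gauss rule. Above it we subtract the limits just given and set $\sigma=\sigma_c/\sin\theta$. The integrand is then analytic and even in $\theta$, and we use the eight-point rule on $[-\pi/2,\pi/2]$. Table~\ref{tab:nodes} lists the values, evaluated by hand from Eq.~(\ref{j}).

\begin{table}[h]
\caption{Quadrature at $v=0$. The last two columns give $j$ and $j'$ for $\sigma<\sigma_c$, and $j+\frac23\sigma^2-j_0$ and $j'-4$ for $\sigma>\sigma_c$.}
\label{tab:nodes}
\begin{ruledtabular}
\begin{tabular}{rrrr}
$\sigma$ & weight & integrand of $F(0)$ & derivative\\ \hline
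2.13931 & 0.34335 & $-0.05831$ & 0.0733\\
2.61803 & 0.54936 & $-1.20383$ & 0.8674\\
3.09676 & 0.34335 & $-3.84689$ & 1.7025\\ \hline
3.24237 & 0.03220 & $-1.02551$ & 5.6046\\
3.40845 & 0.39376 & $-0.52352$ & $-0.4223$\\
4.40347 & 2.00247 & $-0.15431$ & $-0.6026$\\
11.38787 & 21.8893 & $-0.00932$ & $-0.0810$
\end{tabular}
\end{ruledtabular}
\end{table}

The weighted sums are $-2.754$ and $-1.879$. The finite parts of the subtracted terms are $\frac29\sigma_c^3-j_0\sigma_c=-3.148$ and $-4\sigma_c=-12.944$. The integrals of $j$ and $j'$ are therefore $-5.902$ and $-14.824$, and Eq.~(\ref{Fj}) gives $F-F_R=-13.013$ and $F'-F_R'=0.537$ at $v=0$.

For $F_R$ we use its exact leading term $-0.078\,\beta^5$, Eq.~(\ref{FR}), and we assign to it an uncertainty of 100\%:
\begin{equation}
F(0)=-13.09(8),\qquad F'(0)=0.73(20).
\label{F0}
\end{equation}
These errors are estimates and not rigorous bounds. They can be tested pointwise. At $v=0$ the determinant is the product of its Dirichlet and Neumann parts, $D=W(0)M(0)/\cN$ for $\varphi^+=1$, and Eqs.~(\ref{minors}) are solved by power series in $(1-T)/2$ that converge rapidly at $x=0$. For $t=1/3$ these series give $D=0.011169$ at $\sigma=3$ and $D=0.12981$ at $\sigma=6$. The corresponding values of $Q\cN R$ are $-0.016$ and $-0.018$, to be compared with $-0.011$ and $-0.015$ from the leading term that we retain. Both differences are well within the assigned uncertainty.

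Following Ref.~\cite{RG}, we compare with GP theory at equal density. The GP values are $\Delta E=\frac43\hbar nc_0$, $m^\ast=-4\hbar n/c_0$ and $\Delta N=-2\hbar n/(mc_0)$, with $mc_0^2=gn$. From Eqs.~(\ref{uniform})--(\ref{Omega}) and (\ref{general}),
\begin{equation}
\frac{\Delta E}{\Delta E_{GP}}=1+\eta\Big[16+\frac34F(0)\Big],\quad
\frac{m^\ast}{m^\ast_{GP}}=1+\eta\Big[\frac12F'(0)-\frac{16}3\Big],\quad
\frac{\Delta N}{\Delta N_{GP}}=1+\eta\Big[\frac{16}3+F(0)\Big].
\end{equation}
The resulting coefficients are shown in Table~\ref{tab:dark}. The table also gives the LDA values, which follow from $F_{\rm LDA}(0)=-\frac{128}{15}(\frac34+\ln2)$ and $F'_{\rm LDA}(0)=\frac{64}{15}(\frac12-\ln2)$.

\begin{table}[h]
\caption{Dark soliton. Each quantity is its GP value at the same density times $1+C\sqrt{na^3}$.}
\label{tab:dark}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $\Delta E$ & $m^\ast$ & $\Delta N$ & $m^\ast/(m\Delta N)$\\ \hline
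$C$, this work & $3.49(3)$ & $-2.80(6)$ & $-4.38(4)$ & $1.6(1)$\\
$C$, LDA & $3.82$ & $-3.24$ & $-3.94$ & $0.70$
\end{tabular}
\end{ruledtabular}
\end{table}

The signs of the first three corrections agree with the VMC results~\cite{RG}. In that work, however, the reductions of $|m^\ast|$ and $|\Delta N|$ were found to be about equal for $na^3\lesssim10^{-3}$. We find that in the dilute limit the second exceeds the first by more than 50\%. The period of small oscillations in a harmonic trap is consequently $\sqrt2\,[1+0.79(5)\sqrt{na^3}\,]$ times the trap period, with $n$ the density at the center. According to Eq.~(\ref{fastratio}) the correction to the mass ratio has the opposite sign near the speed of sound, so this ratio is no longer independent of the velocity.

\section{Conclusions}\label{sec:conclusions}

We have obtained the LHY-order correction to the dispersion law of planar solitons in a 3D Bose gas. It is given at all velocities by Eqs.~(\ref{master}) and (\ref{exact}), in closed form for fast solitons by Eq.~(\ref{fastE}), and for dark solitons by Table~\ref{tab:dark}. The coefficients depend only on the scattering length, so they provide a dilute-limit benchmark for Monte Carlo calculations and for density functionals.

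Higher orders in $na^3$ are not included, and our results do not extend to the largest densities simulated in Ref.~\cite{RG}. A measurement of the period would also require the snake instability to be suppressed by a transverse confinement. For a periodic cross section this can be described by using the same determinant $D$ with a sum over discrete wave vectors.

\appendix
\section{Matrix elements and remainder}\label{app:A}

The following primitives are checked by differentiation, using $T'=S$ and $S'=-2ST$. With $\zeta_{a,b}=(\partial-2iu)^{-1}2\chi^2W_{a,b}$,
\begin{align}
\partial^{-1}W_a&=-e^{-\sigma x}(\sigma+2T)^2,\nonumber\\
\zeta_b&=-2e^{-\sigma x}\big[(\sigma-2iu)\chi(\sigma\chi+2S)+4S\chi^2+2S^2\big],\\
\zeta_a+\zeta_b&=-4\sigma e^{-\sigma x}\Big[\sigma\chi^2+\frac{2\chi}{\beta^2}+\frac{2}{\beta^4(\sigma+2iu)}\Big].\nonumber
\end{align}
Inserted in Eq.~(\ref{master}), they turn Eqs.~(\ref{identities}) into polynomial identities in $T$. The first is evaluated at $t=1$ and the second at $t=0$, and linearity in $t$ gives the general case.

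Since $\varphi_b={\rm const}+4(2\sigma-\partial)S$, we also have
\begin{equation}
\cM W_a=8e^{-\sigma x}S(\sigma^2-1+3\sigma T+3T^2),\qquad
\cM W_b=4e^{-\sigma x}\,\frac{\partial(2\sigma-\partial)^2}{\sigma-\partial}\,S .
\end{equation}
Integration over $T$ gives $\langle W_b|\cM W_a\rangle=16\sigma^3y^2+\frac{256}3\sigma(\sigma^2-1)$. Exchanging the two functions adds the boundary term $2(\varphi_a^-\varphi_b^+-\varphi_a^+\varphi_b^-)=-16\sigma^3y^2$.

For the diagonal element we use $\int S^2=\frac43$ and $\int SS''=-\int S^3=-\frac{16}{15}$. We also need $\int S(\sigma-\partial)^{-1}S=2\Theta$, which follows from $\int S(x)S(x+\xi)\,dx=2(\xi\coth\xi)''$. The results are
\begin{equation}
\langle W_a|\cM W_b\rangle=\tfrac{256}3\,\sigma(\sigma^2-1),\qquad\langle W_b|\cM W_b\rangle=\tfrac{256}3\,\sigma\vartheta ,
\end{equation}
and they lead to Eq.~(\ref{lnD}). Note that $\vartheta\to4/5$ at large $\sigma$.

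To find $R$, let $\sigma\to\infty$ at fixed $u/\sigma$, and define $s=4/(\beta y)^2$ and $\rho=1+s+t$. Acting on $\varphi$, the operator $\cL$ becomes
\begin{equation}
8\cN(\partial-\Lambda S)-\tfrac12\ell''(\sigma)\,\partial^2+O(1),\qquad
\Lambda=\frac{4(2+s)}{\sigma\rho},\qquad\frac{\ell''(\sigma)}{16\cN}=\frac1\sigma\Big[\frac32+\frac{2(s^2-t)}{\rho}\Big].
\end{equation}
The value of $\Lambda$ is fixed by $\varphi_0\propto1+\Lambda T+O(\sigma^{-2})$. From Eq.~(\ref{residual}), the residual of $\varphi_0/\varphi_0^+$ is $-8\cN AS'$ with $A=8t\tau/(y\rho)^2$. Its part even in $x$ is smaller by a factor $\sigma^{-2}$.

The leading residual is cancelled by adding $AS$ to the trial function. We insert the improved function in the stationary formula, whose error is then $O(\sigma^{-6})$. The cross term vanishes by parity at order $\sigma^{-5}$, and what is left is $A^2\langle S|\cL S\rangle/(8\cN)=\frac{16}{15}A^2[\ell''/(16\cN)-\Lambda]$. Thus
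\begin{equation}
R=\frac{1024\,t^2\tau^2}{15\,\sigma y^4\rho^4}\,G+O(\sigma^{-7}),\qquad G=-\frac12+\frac{2(s^2-s-3)}{\rho},
\label{R}
\end{equation}
the $\sigma^{-6}$ term being absent because $R$ is asymptotically odd. Its contribution to Eq.~(\ref{exact}) is
\begin{equation}
F_R=\frac{32}{15}\beta^5\int_0^1\frac{ds}{\sqrt s}\,(1-s)^2\int_0^1dw\,\frac{t^2\tau^2G}{\rho^3}+O(\beta^7)=-0.078\,\beta^5+O(\beta^7).
\label{FR}
\end{equation}

\section{Expansion for fast solitons}\label{app:B}

We change variable from $\sigma$ to $s\in(0,1]$. Set $\epsilon=4/(\sigma^2-4)=\beta^2s/(1-s)$, $p=\rho+\epsilon(1+2t)$ and $Z^2=4\tau^2\epsilon(1+\epsilon)/p^2$. Equations (\ref{exact}) and (\ref{lnD}) become, without approximation,
\begin{gather}
F=-\frac{64}9\beta+F_R-\fp\int_0^1\frac{ds}{s^{3/2}}\int_0^1dw\;\tau(1-s)^2\Big[\frac{4\beta}sH_1+\frac{16}3\beta^3tH_2\Big],\\
H_1=\frac{\rho+\epsilon(1+s)}{p}\,\frac{{\rm artanh}\,Z}{Z},\qquad
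H_2=\frac{(2+s+3\epsilon)(1+\frac34\epsilon)-\frac14\epsilon(1-s)\tau\vartheta}{(1+\epsilon)\,p^2(1-Z^2)} .
\end{gather}
We expand in $\epsilon$. At order $\beta$ we have $H_1=1$, which gives $-\frac{64}9-\frac{128}9=-\frac{64}3$.

At the next two orders we eliminate $t$ in favor of $\rho$, keeping one overall factor $\tau$. Each coefficient then takes the form
\begin{equation}
\Sigma=\fp\int_0^1\frac{ds}{\sqrt s}\sum_np_n(s)\,\cK_n(s),\qquad \cK_n=\int_0^1\frac{\tau\,dw}{\rho^{n}}.
\end{equation}
Here $\cK_0=\frac23$, $\cK_{n+1}=-n^{-1}d\cK_n/ds$ for $n\geq1$, and $\cK_1=(2+s)J-1$, with $J=(1+s)^{-1/2}\arctan(1+s)^{-1/2}$. Integration by parts reduces all terms with $n>1$ to $\cK_1$. The remaining integral is done with
\begin{equation}
\frac{d}{ds}\big[s^{k+1/2}(1+s)J\big]=s^{k-1/2}\Big\{\big[k+\tfrac12+(k+1)s\big]J-\frac{s}{2(2+s)}\Big\}.
\label{primitive}
\end{equation}

The coefficient of $\beta^3$ is $\Sigma$ with
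\begin{equation}
p_0=\frac{8(1-s)}{3s},\qquad p_1=\frac{(1-s)(8+12s+16s^2)}{3s},\qquad p_2=-\frac{16(2+s)(1-s^3)}{3s}.
\end{equation}
The term $n=0$ gives $-64/9$ and the others give $160/9$, for a total of $32/3$.

The coefficient of $\beta^5$, including Eq.~(\ref{FR}), is $-\frac4{15}\Sigma$ with $p_0=8$ and
\begin{align}
p_1&=12+19s+s^2-44s^3+16s^4,\nonumber\\
p_2&=32+90s+188s^2+263s^3+72s^4-48s^5,\nonumber\\
p_3&=-248-644s-992s^2-900s^3-456s^4-12s^5+48s^6,\\
p_4&=224+656s+1104s^2+1088s^3+656s^4+192s^5-16s^6-16s^7 .\nonumber
\end{align}
The integrations by parts produce the boundary term $-1296\cK_3(1)+342\cK_2(1)-54\cK_1(1)=72-288J(1)$. They leave $\cK_1$ multiplied by
\begin{equation}
\tfrac16\big(-420s^{-3}-312s^{-2}-27s^{-1}+150+291s-459s^2-705s^3-210s^4\big).
\end{equation}
By Eq.~(\ref{primitive}) this term integrates to $288J(1)-3388/45$. Adding $32/3$ from $p_0$, we find $\Sigma=332/45$, and the coefficient is $-1328/675$.

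At order $\beta^7$ the only term singular at $s=1$ is the $\epsilon^3$ term of $H_1$. At $s=1$, with $\kappa=\tau/(2+t)$, its coefficient is
\begin{equation}
H_1^{(3)}=-\tfrac13+\tfrac73\kappa-\tfrac{13}9\kappa^2-\tfrac{85}9\kappa^3+\tfrac{16}5\kappa^4+\tfrac{272}{15}\kappa^5+\tfrac{64}7\kappa^6 .
\end{equation}
The moments $a_n=\int_0^1\tau\kappa^ndw$ obey $4na_{n+1}=(2n+2)a_{n-1}-(2n+7)a_n$, as one sees by differentiating $w\tau\kappa^n$. With $a_0=\frac23$ this gives $\int_0^1\tau H_1^{(3)}dw=\frac2{35}$, because $a_1$ drops out. The resulting integral $-\frac8{35}\beta^7\int ds/(1-s)$ is cut off at $1-s\sim\beta^2$ and yields $\frac{16}{35}\beta^7\ln\beta$.

The region $1-s\sim\beta^2$ itself contributes at order $\beta^7$ and contains the imaginary part. There $W_0$ is exact to leading order, and $B_-=0$ gives the known growth rate of shallow solitons~\cite{KT}, $\lambda^2=\frac13k^2(\beta^2-2k/\sqrt3)$. Hence ${\rm Im}\,\Omega=-\frac12\int\lambda\,d^2k/(2\pi)^2=-\beta^7/(70\pi)$, which completes Eq.~(\ref{Fseries}).

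\end{document}
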